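\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\oG}{\overline G}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mob}{Mob}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Twisted characters in every degree]
{Twisted characters of finite groupoids in every degree\\
via loop rotation and profinite symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Willerton proved that the complexified representation group of a finite
groupoid with a two-cocycle is the space of sections of the transgressed line
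bundle over the loop groupoid, and proposed the same relation in higher degree.
For the higher representations built from finite groupoids, the relation is
shown to fail in every degree above two, and to hold in all degrees once
sections are required to be invariant under rotation of loops.

The span of the characters is then found on every closed connected oriented
manifold. It is the part of the Dijkgraaf--Witten state space fixed by the
symmetries of the profinite fundamental group with its fundamental cycle. On
tori the integral version, an analogue of Brauer induction, holds away from the
order of the group and fails in general in every degree above two.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a finite group with a three-cocycle $\omega$. Willerton \cite{W}
recognized the twisted Drinfeld double $D^\omega(G)$ as the algebra of the loop
groupoid $\Lambda\oG$, twisted by the transgression $\tau\omega$. Its character
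theory then came from one general result \cite[Theorem~11]{W}: for a two-cocycle
$\theta$ on a finite groupoid $\cG$, taking characters is an isomorphism of
inner product spaces
\[
 \chi\colon\Rep^\theta(\cG)\otimes\C\stackrel{\cong}\longrightarrow
 \Gamma_{\Lambda\cG}(\tau\theta).\tag{W}
\]
On the left is the Grothendieck group of $\theta$--twisted representations, and
on the right are the flat sections of a line bundle over the loop groupoid.

Three questions arise from this. What happens for a cocycle $\xi$ of any degree
$n+1$? What happens when the circle is replaced by another manifold? How much is
true over the integers? We take these in turn.

\subsection*{Dimension and loop rotation}
The sections of $\xi$, or $\xi$--twisted $n$--representations, form an
$n$--category $\Gamma_\cG(\xi)$. Its \emph{dimension} is the $(n-1)$--category
got by replacing the categories at the top level by their complexified
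Grothendieck groups. Willerton suggested the relation
\[
 \dim\Gamma_\cG(\xi)\simeq\Gamma_{\Lambda\cG}(\tau\xi),\tag{$\star$}
\]
which is (W) when $n=1$, and left the higher degrees open.

We use the $n$--representations that come from finite gauge theory, as in
\cite{FHLT}: a finite groupoid over $\cG$ with a trivialization of $\xi$ on it.
For these, $(\star)$ fails for every $n\ge2$ (Corollary~\ref{Cor:Fails}). Our
first main result, Theorem~\ref{Thm:Dimension}, is that for all $n\ge1$, all
$\cG$ and all $\xi$ the character gives an equivalence up to retracts
\[
 \dim\Gamma_\cG(\xi)\simeq\Gamma_{\Lambda\cG}(\tau\xi)^{S^1},\tag{$\star\star$}
\]
where the circle rotates loops. The correction is invisible when $n=1$, because
a connected group acts trivially on flat sections.

The closest earlier result is due to Bartlett \cite{Bartlett}. He showed, by
applying (W) to fibre products as we do, that the character is fully faithful
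when $n=2$ and $\xi$ is trivial. Characters of two-representations were also
developed in \cite{GK,GU,DS,HXZ}, and their rotation invariance is known
\cite{TV,HXZ}. The point here is that it is the only constraint, in every degree
and on morphisms of every level. If dimension is instead read as categorical
trace then no correction appears. That is a different statement, for which see
\cite{BFN,BD,CCRY}.

\subsection*{Characters on closed manifolds}
To a closed connected oriented $n$--manifold $M$, Dijkgraaf--Witten theory
assigns a vector space $V(M)$, and an $n$--representation has a character in
$V(M)$. Our second main result, Theorem~\ref{Thm:Span}, says that
\[
 \text{span of the characters}=V(M)^{\mathrm{Sym}(M)}.
\]
Here $\mathrm{Sym}(M)$ consists of the automorphisms of the \emph{profinite}
fundamental group together with its fundamental cycle. For the $n$--torus this
reads
\[
 R^\xi_n(\cG)\otimes\C\cong\Gamma_{\Lambda^n\cG}(\tau^n\xi)^{SL_n(\Z)},
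\]
where $R^\xi_n(\cG)$ is the group generated by the characters. Again $n=1$ is
(W). One cannot use the mapping class group in place of $\mathrm{Sym}(M)$ in
general. Nor can one ask that torus characters separate representations, by an
example of Osorno \cite{Osorno}.

The sections on the torus are twisted forms of the class functions of Hopkins,
Kuhn and Ravenel \cite{HKR}. For $n=2$ and an untwisted abelian group the
displayed isomorphism is a case of the theorem of Skoruppa \cite{Skoruppa} and
Nebe, Rains and Sloane \cite{NRS} on invariants of Weil representations. Our
proof counts homomorphisms in the manner of Lov\'asz \cite{Lovasz}, keeping
track of the fundamental class as Sawin and Wood do \cite{SW}.

\subsection*{Integrality}
The group $R^\xi_n(\cG)$ lies in a natural lattice $I^\xi_n(\cG)$ of invariant
sections. For $n=1$ the two are equal by Brauer induction. For $n=2$ and a group
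$G$, the lattice consists of the modular invariant virtual representations of
$D^\omega(G)$. We show that the quotient $I/R$ is always killed by a power of
$|G|$, and by $|G|$ itself when $n=2$. For each $n\ge2$ it can be non-zero even
without twisting, and for $n=2$ its exponent can exceed $|G|^{1/2-\epsilon}$. We
do not determine the best power of $|G|$ between $1/2$ and $1$.

\subsection*{What is in this paper}
Section~1 is homotopy theory. It sets up the two sides of $(\star\star)$ and
proves that they agree. Section~2 works with cochains. It finds the span of the
characters on any manifold and bounds the denominators on tori. Section~3 treats
the twisted Drinfeld double, which is also the source of the examples showing
that the results cannot be strengthened in the obvious ways.

\section{Higher representations and loop rotation}

After fixing conventions we define twisted $n$--representations and assemble
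them into a linear $(n-1)$--category. We then do the same equivariantly over the
loop groupoid. The key step in comparing the two is Lemma~\ref{Lem:Lift}: an
equivariant representation becomes part of a character when it is pulled back to
a large enough cyclic group.

\subsection{Conventions}
Cochains are normalized and take values in the discrete group $\mu\subset U(1)$
of roots of unity. Every $U(1)$--valued cocycle of positive degree on a finite
groupoid is cohomologous to such a cocycle. We write $\oG$ for a group viewed as
a groupoid, and we identify a groupoid with its classifying space. Fibres, fibre
products and circle actions are meant in the homotopy coherent sense. By
\cite[Theorems~2 and~3]{W}, the loop groupoid $\Lambda\cG$ is the free loop space
$L\cG$, and the cochain map $\tau$ represents integration over the circle.

The integral of a locally constant function is
$\int_\cG\beta=\sum_{[x]}\beta(x)/|\Aut(x)|$, and flat sections of a one-cocycle
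have the inner product $\int_\cG\bar s s'$. For a functor $f\colon\cH\to\cG$,
pull-back of flat sections has an adjoint $f_!$, which integrates over the
fibres. Pull-back of twisted representations has a left adjoint, induction, also
written $f_!$. Both satisfy base change and the projection formula. For a
twisted representation $U$,
\begin{equation}\label{Eq:Induced}
 \chi_{f_!U}=(\Lambda f)_!\,\chi_U,
\end{equation}
since by (W) and adjunction both sides have the same inner product with every
character.

\subsection{Twisted $n$--representations}
Put $K_m=K(\mu,m)$. A cocycle $\xi\in Z^{n+1}(\cG,\mu)$ is a map
$\cG\to K_{n+1}$; call its fibre $E_\xi$. A \emph{$\xi$--twisted
$n$--representation} of $\cG$ is a finite groupoid $\cH$ with a map to $E_\xi$.
In terms of cochains it is a triple
\[
 F=(\cH,f,\psi),\qquad f\colon\cH\to\cG,\quad\psi\in C^n(\cH,\mu),\quad
 d\psi=f^*\xi .
\]
If $n=0$ then $\psi$ is a flat section over $\cH$, and $F$ determines the flat
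section $f_!\psi$ over $\cG$. If $n=1$ then $\psi$ is a one-dimensional twisted
representation, and $F$ determines the twisted representation $f_!\psi$. If
$n=2$ we obtain module categories, as recalled in Section~\ref{Sec:Modules}.

Given two $n$--representations, let $\cP=\cH\times_\cG\cH'$. On this finite
groupoid $\xi$ has two trivializations. Their ratio is a cocycle
$\theta\in Z^n(\cP,\mu)$, and
\begin{equation}\label{Eq:Hom}
 \cH\times_{E_\xi}\cH'=E_\theta .
\end{equation}
So a span from $F$ to $F'$ is a $\theta$--twisted $(n-1)$--representation of
$\cP$.

\subsection{The two sides of the dimension relation}
We use Haugseng's $k$--category of iterated spans in an $\infty$--category
$\mathcal C$ with finite limits \cite{Haugseng}. Its objects are those of
$\mathcal C$, and the morphisms from $X$ to $X'$ form the $(k-1)$--category of
iterated spans in $\mathcal C_{/X\times X'}$. Composites are fibre products, so a
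functor preserving fibre products induces a functor of span categories. We take
the \emph{top} morphisms, those of level $k$, up to isomorphism.

\subsubsection{The dimension}
Let $n\ge1$. Take $k=n-1$, let $\mathcal C$ be spaces over $E_\xi$, and keep only
the diagrams made of finite groupoids. By repeated use of \eqref{Eq:Hom}, the top
morphisms with a given boundary are the $\theta$--twisted one-representations of
a finite groupoid $\cP$, for some two-cocycle $\theta$. Form their complex linear
combinations, and identify two of these if they have the same image in
$\Rep^\theta(\cP)\otimes\C$ under $(\cK,f,\psi)\mapsto f_!\psi$.

Every element of $\Rep^\theta(\cP)\otimes\C$ is obtained. Indeed, $\theta$ is
trivial on a cyclic group of automorphisms, and its trivializations span the
functions on that group. So a twisted character orthogonal to all the $f_!\psi$
vanishes.

The identification also respects composition. Suppose that two top morphisms
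$\cK_i\to\cP_i$, for $i=1,2$, are composed along a cell with apex $\cH$. The
composite is
\[
 \cK_1\times_\cH\cK_2\longrightarrow\cP_1\times_\cH\cP_2
 \stackrel m\longrightarrow\cP .
\]
It carries the product trivialization, by way of an identification
$m^*\theta\simeq\theta_1\theta_2$ which depends only on the boundaries. If the
factors induce representations $U_1$ and $U_2$, then base change and the
projection formula show that the composite induces
$m_!(\mathrm{pr}_1^*U_1\otimes\mathrm{pr}_2^*U_2)$. This is bilinear in the
classes of $U_1$ and $U_2$.

The result is a linear $(n-1)$--category, which we call $\dim\Gamma_\cG(\xi)$.
For $n=1$ it is the vector space $\Rep^\xi(\cG)\otimes\C$.

\subsubsection{The invariant sections}
Let $\cQ$ be a finite groupoid with a circle action, and let
$\eta\colon\cQ\to K_n$ be equivariant for the trivial action on $K_n$. Then
$E_\eta$ is an $S^1$--space. Form the $(n-1)$--category of iterated spans of
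finite groupoids with circle action over $E_\eta$. Its top morphisms are twisted
zero-representations, and we replace them by the flat sections which they
determine. This respects composition by the same argument as before. The linear
span of these sections is the whole space of flat sections, because a
$\mu$--valued flat section on a component is a section of a covering space, and
so is automatically equivariant.

Call the resulting linear $(n-1)$--category $\Gamma_\cQ(\eta)^{S^1}$. Its
hom-categories are of the same form, with $n$ lowered by one. Leaving out all the
circle actions defines $\Gamma_\cQ(\eta)$.

\subsubsection{The character}
Integration over the circle is the Postnikov truncation of
$LK_{n+1}\simeq K_{n+1}\times K_n$ to $K_n$, so it is equivariant for loop
rotation. The action on $K_n$ is trivial, since it preserves the base point and
the based self-equivalences of $K_n$ form a discrete space. Thus there is a fibre
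sequence of based $S^1$--spaces
\begin{equation}\label{Eq:Fibre}
 K_{n+1}\longrightarrow LK_{n+1}\longrightarrow K_n,
\end{equation}
with trivial actions at the two ends, whose first map includes the constant
loops. Composing $L\xi$ with the second map gives $\tau\xi$ as an equivariant
map. It also gives an equivariant map $LE_\xi\to E_{\tau\xi}$.

The functor sending $\cH\to E_\xi$ to $L\cH\to LE_\xi\to E_{\tau\xi}$ preserves
fibre products. On cochains it is
$(\cH,f,\psi)\mapsto(\Lambda\cH,\Lambda f,\tau\psi)$. Taking based loops in
\eqref{Eq:Fibre} gives the same sequence with $n$ lowered by one. Hence on the
morphisms from $F$ to $F'$ this functor is the same construction, applied to the
pair $(\cP,\theta)$ of \eqref{Eq:Hom}. On top morphisms it sends $f_!\psi$ to its
character, by \eqref{Eq:Induced}. So it descends to a linear functor
\[
 \chi\colon\dim\Gamma_\cG(\xi)\longrightarrow\Gamma_{\Lambda\cG}(\tau\xi)^{S^1}.
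\]

\subsection{The dimension theorem}
Complexifying creates new idempotents, so we must work up to retracts. In a
linear category this word has its usual meaning. In a linear $k$--category with
$k\ge2$, say that $Y$ is a \emph{retract} of $W$ if there are $i\colon Y\to W$ and
$r\colon W\to Y$ such that $\mathrm{id}_Y$ is a retract of $ri$ in $\Hom(Y,Y)$.
This is the notion of condensation of Gaiotto and Johnson-Freyd \cite{GJF}.

A functor of linear $k$--categories is an \emph{equivalence up to retracts} if it
is one on all hom-categories, and every object of the target is a retract of an
object in the image. For $k=0$ the phrase means an isomorphism of vector spaces.
For $k=1$ it therefore means an equivalence of idempotent completions.

\begin{thm}\label{Thm:Dimension}
For every finite groupoid $\cG$, every $n\ge1$ and every
$\xi\in Z^{n+1}(\cG,\mu)$, the character
$\chi\colon\dim\Gamma_\cG(\xi)\to\Gamma_{\Lambda\cG}(\tau\xi)^{S^1}$ is an
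equivalence up to retracts.
\end{thm}

The proof needs two lemmas. The first is a way of recognizing retracts.

\begin{lemma}\label{Lem:Cover}
Let $n\ge2$, and let $W$ and $Y$ be objects of $\Gamma_\cQ(\eta)^{S^1}$. Suppose
that $Y'$ is a union of components of $W$, and that $q\colon Y'\to Y$ is an
equivariant map over $E_\eta$ which meets every component of $Y$. Then $Y$ is a
retract of $W$.
\end{lemma}

\begin{proof}
Let $r$ be the span $W\leftarrow Y'\to Y$ and let $i$ be its reverse. As
$Y'\times_WY'=Y'$, the composite $ri$ is the span $Y\leftarrow Y'\to Y$.

If $n=2$, this span is linearized to $\sum_j\lambda_je_j$. Here the $e_j$ are the
orthogonal idempotents given by the components of $Y$, and $\lambda_j$ is the
integral of $1$ over the corresponding fibre of $q$. All the $\lambda_j$ are
positive, so $ri$ is invertible.

If $n>2$, then $q$ is a map over $Y\times_{E_\eta}Y$ from the span $ri$ to the
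identity span. By induction on $n$, the identity is a retract of $ri$.
\end{proof}

An $S^1$--space $Y$ is equivalent to the space $Y_{hS^1}$ over $BS^1=K(\Z,2)$,
its Borel construction. Let $C_N$ be the $S^1$--space corresponding to
$K(N\Z,2)\to K(\Z,2)$. Its underlying groupoid is $\overline{\Z/N}$. Sending a
point to its orbit is an equivariant map $C_N\to LC_N$. This is an equivalence
onto one component, because it is a section of evaluation, and evaluation is an
equivalence on each component of $LC_N$.

\begin{lemma}\label{Lem:Lift}
Let $Y$ be a connected finite groupoid with a circle action and an equivariant
map to $E_{\tau\xi}$. For some $N$ there are an equivariant map $C_N\to Y$ and an
$n$--representation $u\colon C_N\to E_\xi$ such that the composites
\[
 C_N\to Y\to E_{\tau\xi}\qquad\text{and}\qquad
 C_N\to LC_N\stackrel{Lu}\longrightarrow LE_\xi\to E_{\tau\xi}
\]
are equivariantly homotopic.
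\end{lemma}

\begin{proof}
The group $\pi_2(Y_{hS^1})$ is the kernel of $\Z\to\pi_1Y$, so it is $m\Z$ for
some $m>0$. The higher homotopy groups vanish. The universal cover of $Y_{hS^1}$
is therefore $K(m\Z,2)$, and this gives equivariant maps $C_{km}\to C_m\to Y$ for
all $k\ge1$.

By \eqref{Eq:Fibre} we have $E_{\tau\xi}=L\cG\times_{LK_{n+1}}K_{n+1}$. Hence
$LE_\xi$ is the fibre of an equivariant map $E_{\tau\xi}\to K_{n+1}$, where the
target has the trivial action. The only obstruction to lifting
$C_{km}\to E_{\tau\xi}$ equivariantly to $LE_\xi$ is thus a class
\[
 o_k\in H^{n+1}(K(km\Z,2),\mu),
\]
and $o_k$ is the pull-back of $o_1$. If $n$ is even this group is trivial. If
$n+1=2j$ it is $\mu$, and $o_k=o_1^{k^j}$. As $o_1$ is a root of unity, $o_k$ is
trivial for some $k$.

Put $N=km$ and choose an equivariant lift $C_N\to LE_\xi$. The functor $L$ is
right adjoint to forgetting the circle action, and the unit is the orbit map. So
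the lift is the orbit map followed by $Lu$, for some $u\colon C_N\to E_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Dimension}]
We use induction on $n$, the case $n=1$ being (W). Let $n\ge2$. On each
hom-category the functor is the character for a cocycle of degree $n$, so it is
an equivalence up to retracts.

Let $Y$ be an object of the target. Apply Lemma~\ref{Lem:Lift} to each component
of $Y$, and let $F$ be the disjoint union of the $n$--representations obtained.
The orbit maps pick out a union of components of $\chi(F)$. This union maps to
$Y$ over $E_{\tau\xi}$ and meets every component. By Lemma~\ref{Lem:Cover}, $Y$
is a retract of $\chi(F)$.
\end{proof}

\section{Characters on closed manifolds}

We now go all the way down to vectors, by evaluating an $n$--representation on an
$n$--manifold. We first identify the symmetries that every such character has,
and then show that there are no other constraints. The last two subsections
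specialize to tori.

\subsection{The state space and the characters}
Fix $\xi\in Z^{n+1}(\cG,\mu)$ and a closed connected oriented $n$--manifold $M$,
with $n\ge1$. Put $\pi=\pi_1M$ and $\cG(M)=\Fun(\overline\pi,\cG)$. Choose a cycle
$z\in C_n(\pi,\Z)$ in the bar complex representing the image of the fundamental
class.

A natural transformation $T\colon\rho\Rightarrow\rho'$ has a prism operator $P_T$,
with $\partial P_T+P_T\partial=\rho'_*-\rho_*$. The Dijkgraaf--Witten state space
$V(M)$ consists of the functions $s$ on the objects of $\cG(M)$ such that
\[
 s(\rho')=\xi(P_Tz)\,s(\rho)\qquad\text{for all }T\colon\rho\Rightarrow\rho'.
\]
For the $n$--torus with its standard cycle, $\cG(M)=\Lambda^n\cG$ and
$V(M)=\Gamma_{\Lambda^n\cG}(\tau^n\xi)$.

If $F=(\cH,f,\psi)$ is an $n$--representation, then
$s_\psi(\sigma)=\psi(\sigma_*z)$ is a flat section over $\cH(M)$. The
\emph{character of $F$ on $M$} is $\chi_F=f_!s_\psi\in V(M)$. When $\cH$ is a
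group $H$, this means that
\begin{equation}\label{Eq:Frobenius}
 \langle\chi_F,s\rangle=\frac1{|H|}\sum_{\sigma\colon\pi\to H}
 \overline{\psi(\sigma_*z)}\;s(f\sigma)\qquad\text{for all }s\in V(M).
\end{equation}
With $\cP$ and $\theta$ as in \eqref{Eq:Hom}, base change gives the orthogonality
relation
\begin{equation}\label{Eq:Orthogonality}
 \langle\chi_F,\chi_{F'}\rangle=\int_{\cP(M)}s_\theta .
\end{equation}

\subsection{Profinite symmetries}
Let $q_k\colon\pi\to Q_k$ be the quotient by the intersection of all normal
subgroups of index at most $k$. The groups $Q_k$ are finite and their inverse
limit is the profinite completion $\hat\pi$. Put
$\hat C_*=\varprojlim C_*(Q_k,\Z/k!)$. A $\mu$--valued cochain on a finite
quotient of $\pi$ can be evaluated on $\hat C_*$, and each object of $\cG(M)$
extends uniquely to $\hat\pi$.

A \emph{profinite symmetry} of $M$ is a pair $(\alpha,c)$ with
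\[
 \alpha\in\Aut(\hat\pi),\qquad c\in\hat C_{n+1},\qquad\partial c=\alpha_*z-z .
\]
Write $\mathrm{Sym}(M)$ for the set of these. Each one defines an operator
\[
 (Ss)(\rho)=\xi(\rho_*c)^{-1}s(\rho\alpha).
\]
Evaluating $\xi$ on $\partial P_Tc+P_T\partial c=\rho'_*c-\rho_*c$ gives
\[
 \xi(P_T\alpha_*z)=\xi(P_Tz)\,\xi(\rho'_*c)\,\xi(\rho_*c)^{-1},
\]
which shows that $S$ preserves $V(M)$. It is unitary because
$\rho\mapsto\rho\alpha$ is an automorphism of $\cG(M)$. Call a section
\emph{invariant} if it is fixed by all these operators.

\begin{thm}\label{Thm:Span}
For every $\cG$, $\xi$ and $M$ as above, the characters of the $\xi$--twisted
$n$--representations span exactly the invariant sections in $V(M)$.
\end{thm}

\begin{proof}
The operator $S$ commutes with $f^*$. Being unitary, it also commutes with $f_!$.
It fixes $s_\psi$, since
$\psi(\sigma_*\alpha_*z)=\psi(\sigma_*z)\,d\psi(\sigma_*c)$. So characters are
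invariant.

For the converse, let $s$ be invariant and orthogonal to all characters, and
suppose that $s(\rho)\ne0$. We derive a contradiction in three steps. For large
$k$ we regard $\rho$ as a functor on $\overline{Q_k}$.

First, $\rho^*\xi$ is a coboundary on some $Q_k$. Suppose not. Since $\mu$ is
divisible, for each large $k$ there is then an integral cycle $c$ on $Q_k$ with
$\xi(\rho_*c)\ne1$. Once $\xi^{k!}=1$, the cycles modulo $k!$ with this property
form an inverse system of non-empty finite sets. So there is a cycle
$c\in\hat C_{n+1}$ with $\xi(\rho_*c)\ne1$. Invariance under $(\mathrm{id},c)$
then forces $s(\rho)=0$, which is false. We may therefore fix $k_0$ and a cochain
$\psi$ on $Q_{k_0}$ with $d\psi=\rho^*\xi$. We pull $\psi$ back to each $Q_k$ with
$k\ge k_0$.

Secondly, for $\sigma\colon\pi\to Q_k$ put
$w(\sigma)=\overline{\psi(\sigma_*z)}\,s(\rho\sigma)$. For any subgroup
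$H\le Q_k$ and any $\beta\in Z^n(Q_k,\mu)$, the restrictions of $\rho$ and
$\psi\beta$ to $H$ form an $n$--representation. So \eqref{Eq:Frobenius} gives
\[
 \sum_{\sigma\colon\pi\to H}\overline{\beta(\sigma_*z)}\,w(\sigma)=0 .
\]
By M\"obius inversion over the subgroups, the same sum taken over the surjections
$\pi\to Q_k$ vanishes. The cocycles $\beta$ give all the characters of the finite
abelian group $H_n(Q_k,\Z)$. By Fourier inversion,
\begin{equation}\label{Eq:Vanish}
 \sum_{\sigma\in X_k}w(\sigma)=0,
\end{equation}
where $X_k$ is the set of surjections $\sigma\colon\pi\to Q_k$ for which
$\sigma_*z$ is homologous to $(q_k)_*z$.

Thirdly, the $X_k$ form an inverse system of finite sets, with $q_k\in X_k$.
Choose $k$ so large that $X_k$ and $\varprojlim X_l$ have the same image in
$X_{k_0}$. An element of $\varprojlim X_l$ is a surjective continuous endomorphism
$\alpha$ of $\hat\pi$. It is an automorphism, because finitely generated profinite
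groups are Hopfian. The chain $\alpha_*z-z$ is a boundary at every finite level,
so by compactness it is $\partial c$ for some $c\in\hat C_{n+1}$. Invariance of
$s$ now gives
\[
 w(q_k\alpha)=\overline{\psi(z)\,\xi(\rho_*c)}\;\xi(\rho_*c)\,s(\rho)=w(q_k).
\]
But $w(\sigma)$ depends only on the image of $\sigma$ in $X_{k_0}$. So every term
of \eqref{Eq:Vanish} equals $w(q_k)$, which is not zero. This is the
contradiction.
\end{proof}

\subsection{Tori and mapping class groups}
A based diffeomorphism preserving the orientation gives a profinite symmetry with
$c$ an integral chain, and this is how the mapping class group acts on $V(M)$.
Suppose that $H_{n+1}(\hat C_*)=0$, so that $S$ depends only on $\alpha$. The set
of $\alpha$ which fix a given section is then closed, being the image of a compact
set of pairs $(\alpha,c)$. If in addition the automorphisms induced by such
diffeomorphisms are dense among those occurring in $\mathrm{Sym}(M)$, it follows
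that the invariant sections are just the mapping class group invariants.

This applies to the torus. There $H_*(\hat C_*)$ is the exterior algebra on
$\hat\Z^n$, so the automorphisms which occur form $SL_n(\hat\Z)$. The subgroup
$SL_n(\Z)$ is dense.

Let $R^\xi_n(\cG)$ be the additive group generated by the characters on the
$n$--torus. Equivalently, it is the free abelian group on the
$n$--representations modulo the radical of the form \eqref{Eq:Orthogonality}.

\begin{cor}\label{Cor:Torus}
For every $n\ge1$ the character gives an isomorphism of inner product spaces
\[
 R^\xi_n(\cG)\otimes\C\cong\Gamma_{\Lambda^n\cG}(\tau^n\xi)^{SL_n(\Z)} .
\]
\end{cor}

\begin{proof}
Surjectivity is Theorem~\ref{Thm:Span}. By \eqref{Eq:Induced}, $\chi_F$ is the
character of the twisted representation $(\Lambda^{n-1}f)_!\tau^{n-1}\psi$. So
$R^\xi_n(\cG)$ is a subgroup of $\Rep^{\tau^{n-1}\xi}(\Lambda^{n-1}\cG)$, and
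injectivity follows from (W).
\end{proof}

The same reasoning applies to a closed hyperbolic three-manifold, given the recent
theorem of Xu \cite[Theorem~1.6]{Xu} that
$\mathrm{Out}(\pi)\to\mathrm{Out}(\hat\pi)$ is bijective. Such a group is good in
the sense of Serre \cite{AFW}, so $H_4(\hat C_*)=0$ and
$H_3(\hat C_*)=\hat\Z z$. With Mostow rigidity we find that the characters span the
vectors fixed by the orientation preserving isometries.

In general the mapping class group is too small. Take $M=S^1\times S^2$, the group
$\Z/5$ and the trivial cocycle, so that $V(M)$ is the space of functions on
$\Z/5$. Diffeomorphisms act through $\pm1$, whereas profinite symmetries act
through all of $(\Z/5)^\times$.

\subsection{Integrality}
Using (W) to regard virtual representations as sections, put
\[
 I^\xi_n(\cG)=\Rep^{\tau^{n-1}\xi}(\Lambda^{n-1}\cG)\cap
 \Gamma_{\Lambda^n\cG}(\tau^n\xi)^{SL_n(\Z)} .
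\]
We have just seen that this contains $R^\xi_n(\cG)$. Pull-back preserves the groups
$I$ and push-forward preserves the groups $R$. Both are additive over components,
so from now on $\cG$ is a group $G$, and sections are functions on commuting
$n$--tuples. For $n=1$ we have $I=R$, by Brauer's induction theorem for a finite
central extension of $G$.

For a section $s$ and an abelian subgroup $A$, let $s_A$ be the section over $A$
which agrees with $s$ on the tuples generating $A$ and vanishes on the others.

\begin{lemma}\label{Lem:Abelian}
Let $A$ be a finite abelian group with $n$ generators, and let $\xi$ be a
coboundary on $A$. If $s\in I^\xi_n(A)$ then $|A|s_A\in R^\xi_n(A)$.
\end{lemma}

\begin{proof}
Dividing by $s_\psi$, where $d\psi=\xi$, we may assume that $\xi=1$. Then $s$ is an
$SL_n(\Z)$--invariant function on $A^n$ which is a virtual character in each
variable. Write $A=\bigoplus_{i=1}^n(\Z/m_i)e_i$ with $m_n\mid\dots\mid m_1$, and
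let $\det\colon A^n\to\Z/m_n$ be the determinant.

Every generating tuple is $SL_n(\Z)$--equivalent to $(e_1,\dots,e_{n-1},ue_n)$,
where $u$ is its determinant. To see this for $n\ge2$, view the tuple as a
surjection $(\Z/m_1)^n\to A$. A preimage of $e_1$ has order $m_1$, so it is the
reduction of the first column of a matrix in $SL_n(\Z)$. We can thus make the
first entry $e_1$, clear the first coordinate of the other entries, and use
induction.

Let $\zeta=e^{2\pi i/m_n}$. Then $s(e_1,\dots,e_{n-1},ue_n)=\sum_jc_j\zeta^{ju}$
for some integers $c_j$. Hence $s=\sum_jc_j\zeta^{j\det}$ on generating tuples.
Each function $\zeta^{j\det}$ is $s_{\psi_j}$, where $\psi_j$ is a power of the cup
product of the $n$ coordinates. For $B\le A$, the character $\chi_{B,j}$ of
$(B,\psi_j|_B)$ is $[A:B]\zeta^{j\det}$ on $B^n$ and zero elsewhere. Therefore
\[
 |A|s_A=\sum_jc_j\sum_{B\le A}\Mob(B,A)\,|B|\,\chi_{B,j},
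\]
where $\Mob$ is the M\"obius function of the lattice of subgroups.
\end{proof}

\begin{thm}\label{Thm:Power}
For every $n$, $G$ and $\xi$, the group $I^\xi_n(G)/R^\xi_n(G)$ is killed by a power
of $|G|$.
\end{thm}

\begin{proof}
Let $s\in I^\xi_n(G)$. Taking inner products with an arbitrary section shows that
\begin{equation}\label{Eq:Artin}
 |G|\,s=\sum_A(i_A)_!\bigl(|A|s_A\bigr),
\end{equation}
where $i_A\colon A\to G$ runs over the abelian subgroups with $n$ generators.

Write $A=\bigoplus_{i=1}^n\Z/m_i$, and consider the projection $q$ onto it from
$A'=\bigoplus_i\Z/m_i^k$. For large $k$ the cocycle $q^*\xi$ is a coboundary,
because the inverse limit of these groups has cohomological dimension at most $n$.
A tuple generates $A'$ exactly when its image generates $A$, so
\[
 q_!\bigl((q^*s)_{A'}\bigr)=|\ker q|^{n-1}s_A .
\]
By Lemma~\ref{Lem:Abelian} for $A'$, a power of $|A|$ times $s_A$ lies in
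$R^\xi_n(A)$. Now use \eqref{Eq:Artin}.
\end{proof}

\section{The Drinfeld double of a finite group}

Now take $n=2$, a finite group $G$ and a three-cocycle $\omega$. In this degree our
representations account for all module categories, and
Theorem~\ref{Thm:Dimension} becomes a statement about a quotient of $D^\omega(G)$.
We make this explicit, sharpen Theorem~\ref{Thm:Power}, and finish with examples.

\subsection{Module categories}\label{Sec:Modules}
Consider a two-representation $(\overline K,f,\psi)$. The twisted group algebra of
$K$, graded by $f$, is a separable algebra in the fusion category of $G$--graded
vector spaces with associator $\omega$. For two such algebras, the groupoid $\cP$
of \eqref{Eq:Hom} is the action groupoid of $K\times K'$ on $G$, and its
$\theta$--twisted representations are the bimodules.

Call the representation a \emph{subgroup pair} if $f$ is an inclusion. Ostrik
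\cite{Ostrik} showed that every indecomposable semisimple module category comes
from a subgroup pair.

\begin{lemma}\label{Lem:Subgroups}
The group $R^\omega_2(G)$ is generated by the characters of subgroup pairs.
\end{lemma}

\begin{proof}
By \eqref{Eq:Orthogonality} and \cite[Corollary~12]{W}, the inner product
$\langle\chi_F,\chi_{F'}\rangle$ is the number of irreducible $\theta$--twisted
representations of $\cP$. This is the number of simple bimodules, a Morita
invariant. The algebra of $F$ is Morita equivalent to that of a disjoint union
$F_0$ of subgroup pairs. So $\chi_F-\chi_{F_0}$ is orthogonal to all characters,
and hence to itself.
\end{proof}

\subsection{Which representations occur}
By \cite[Theorem~17]{W}, the $\tau\omega$--twisted representations of $\Lambda\oG$
are the modules over $D^\omega(G)$. This algebra has a basis $b_{g,x}$, indexed by
the morphisms $g\colon x\to gxg^{-1}$, with
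\[
 b_{h,y}\,b_{g,x}=\delta_{y,gxg^{-1}}
 \frac{\omega(h,g,x)\,\omega(hyh^{-1},h,g)}{\omega(h,y,g)}\,b_{hg,x}.
\]
For a module $U$ write $U_x=b_{1,x}U$. Loop rotation appears as the element
$v=\sum_xb_{x,x}$, which is central since
\begin{equation}\label{Eq:Twist}
 v\,b_{g,x}=b_{g,x}\,v=\omega(gxg^{-1},g,x)\,b_{gx,x}.
\end{equation}

\begin{lemma}\label{Lem:Cyclic}
If $v$ acts as the identity on $U$ and $U_x\ne0$, then $\omega$ is a coboundary on
the cyclic group $\langle x\rangle$.
\end{lemma}

\begin{proof}
Let $x$ have order $m$. By \eqref{Eq:Twist}, $v^m$ acts on $U_x$ as
$\prod_{j=0}^{m-1}\omega(x,x^j,x)$. This is the value of $\omega$ on the standard
generator of $H_3(\langle x\rangle,\Z)$.
\end{proof}

\begin{thm}\label{Thm:Bosons}
The idempotent completion of $\dim\Gamma_{\oG}(\omega)$ is the category of
finite-dimensional modules over $D^\omega(G)/(v-1)$.
\end{thm}

\begin{proof}
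Send $F$ to the module $(\Lambda f)_!\tau\psi$. By adjunction and base change, the
maps between two such modules are the flat sections over
$\Lambda\cH\times_{\Lambda\oG}\Lambda\cH'$, acting as integral kernels. So the
functor is fully faithful by Theorem~\ref{Thm:Dimension}. The element $v$ acts
trivially on these modules, because $\tau\psi$ has the value
$\psi(x,x)/\psi(x,x)=1$ on each morphism $x\colon x\to x$.

Conversely, let $U$ be irreducible with $v=1$, and choose $x$ with $U_x\ne0$. By
Lemma~\ref{Lem:Cyclic} there is a subgroup pair $(\langle x\rangle,\psi)$. Both
$U_x$ and the fibre of $\tau\psi$ at $x$ are twisted representations of
$\langle x\rangle$, for the same cocycle, in which the generator acts as $1$. The
first is therefore a multiple of the second. By adjunction, $U$ is a summand of
$(\Lambda f)_!\tau\psi$.
\end{proof}

\begin{cor}\label{Cor:Fails}
If $G\ne1$ and $n\ge2$, then for every $\xi$ the character
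$\dim\Gamma_{\oG}(\xi)\to\Gamma_{\Lambda\oG}(\tau\xi)$ fails to be an equivalence up
to retracts.
\end{cor}

\begin{proof}
For $n=2$ the target contains the regular module, and $v\ne1$ in $D^\omega(G)$. For
$n>2$, take the representation $\overline{\Z/2}\to\mathrm{pt}\to E_\xi$. Its
endomorphisms are the $(n-1)$--representations of a groupoid with non-trivial
automorphism groups, so the result follows by induction.
\end{proof}

For $n\ge3$ there are wider notions of representation, and $(\star\star)$ does not
extend to them unchanged. If all fusion categories are admitted as
three-representations of the trivial group, it would require every simple object
of trivial twist in a Drinfeld centre to occur in a Lagrangian algebra. Let $X$ be
the non-trivial simple object of the Fibonacci category $\mathrm{Fib}$. Then
$X^{\boxtimes5}$ has trivial twist, but it occurs in no such algebra in the centre
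of $\mathrm{Fib}^{\boxtimes5}$. The reason is that $\mathrm{Fib}^{\boxtimes5}$ has
no non-trivial connected separable commutative algebras \cite{BoD}. By contrast,
the span in Corollary~\ref{Cor:Torus} is unaffected by adding any further
representations whose torus characters are $SL_n(\Z)$--invariant.

\subsection{Denominators}
Write $s(x,g)$ for the value of a section at the morphism $g\colon x\to x$. The
group $I^\omega_2(G)$ consists of the virtual representations of $D^\omega(G)$
whose characters are $SL_2(\Z)$--invariant.

\begin{thm}\label{Thm:Order}
The group $I^\omega_2(G)/R^\omega_2(G)$ is killed by $|G|$.
\end{thm}

\begin{proof}
Let $s\in I^\omega_2(G)$. By \eqref{Eq:Artin} and Lemma~\ref{Lem:Abelian}, it is
enough to show that $\omega$ is a coboundary on $A$ whenever $s_A\ne0$.

Let $a,b$ generate the fundamental group of the torus, so that $z=[a|b]-[b|a]$.
The Dehn twist $(a,b)\mapsto(a,ab)$ has $c=-[a|b|a]$. Invariance under it says that
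$\omega(x,g,x)s(x,gx)=s(x,g)$. By \eqref{Eq:Twist} and the linear independence of
irreducible characters, $s$ involves only irreducibles on which $v=1$. So
Lemma~\ref{Lem:Cyclic} applies to $x$ whenever $s(x,g)\ne0$.

If $s_A\ne0$, the normal form in the proof of Lemma~\ref{Lem:Abelian} gives
$A=(\Z/m_1)e_1\oplus(\Z/m_2)e_2$ with $m_2\mid m_1$ and $s(e_1,e_2)\ne0$. By
invariance, $\omega$ is trivial on the cyclic groups generated by $e_1$, $e_2$ and
$e_1+e_2$. The K\"unneth theorem gives
\[
 H^3(A,\mu)=H^4(A,\Z)=(\Z/m_1)y_1^2\oplus(\Z/m_2)y_1y_2\oplus(\Z/m_2)y_2^2,
\]
where $y_i\in H^2(A,\Z)$ is dual to $e_i$. The first two cyclic groups detect the
outer summands. On the third, $y_1y_2$ restricts to $m_1/m_2$ times a generator of
$\Z/m_1$, so the middle summand is detected as well.
\end{proof}

\subsection{Examples}
In the next two theorems $p\ge5$ is a prime and $\zeta=e^{2\pi i/p}$. The first
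shows that Brauer's theorem is special to $n=1$.

\begin{thm}\label{Thm:NoBrauer}
For each $n\ge2$ there is a group of order $p^{n+4}$ for which $I_n\ne R_n$, with
the trivial cocycle.
\end{thm}

\begin{proof}
Let $V=\F_p^3$, and let $G$ be the set $V\times\bigwedge^2V$ with product
\[
 (u,y)(u',y')=(u+u',\,y+y'+\tfrac12u\wedge u').
\]
Two elements commute exactly when $u\wedge u'=0$. On commuting pairs put
\[
 \beta\bigl((u,y),(u',y')\bigr)=u\wedge y'-u'\wedge y\in\textstyle\bigwedge^3V=\F_p .
\]
Conjugation adds $w\wedge u$ to $y$ and $w\wedge u'$ to $y'$, for some $w\in V$, and
this does not change $\beta$. Also $\beta$ is alternating, and $\beta(g,-)$ is a
homomorphism on the centralizer of $g$. Hence $s=\zeta^\beta$ lies in $I_2(G)$.

Let $x_i=(e_i,0)$ and $z_i=[x_j,x_k]=(0,e_j\wedge e_k)$, where $(i,j,k)$ runs over
the cyclic permutations of $(1,2,3)$. We claim that every $\chi\in R_2(G)$
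satisfies
\begin{equation}\label{Eq:Congruence}
 \sum_{i=1}^3\chi(x_i,z_i)\equiv3\chi(1,1)\pmod{(1-\zeta)^2}
\end{equation}
in $\Z[\zeta]$. For $s$ the two sides are $3\zeta$ and $3$, so the claim gives
$s\notin R_2(G)$.

By Lemma~\ref{Lem:Subgroups} we may take $\chi$ to be the character of a subgroup
pair $(H,\psi)$. Then $\chi(x_i,z_i)$ is a sum of $p$th roots of unity $\zeta^a$,
one for each coset $gH$ fixed by $x_i$ and $z_i$. Each is the value of $\psi$ on
the torus $(g^{-1}x_ig,g^{-1}z_ig)$.

The three tori $(x_i,z_i)$ sum to zero in $H_2(G,\Z)$. Indeed, any central extension
of $G$ has class at most three, so in it the Hall--Witt identity reads
$\prod_i[x_i,[x_j,x_k]]=1$. Now apply the transfer to $H_2(H,\Z)$. The $i$th torus
becomes a sum of covering tori, one for each orbit of
$\langle x_i,z_i\rangle\cong(\Z/p)^2$ on $G/H$. An orbit which is not a fixed point
has a cyclic stabilizer, so its torus is null-homologous. Evaluating $\psi$ shows
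that the exponents $a$, taken over all $i$ and all fixed cosets, sum to zero modulo
$p$.

The number of fixed cosets for each $i$ is congruent to $[G:H]=\chi(1,1)$ modulo
$p$. Modulo $(1-\zeta)^2$ we have $\zeta^a\equiv1+a(\zeta-1)$ and $p\equiv0$. This
proves \eqref{Eq:Congruence}.

For $n>2$ take $G'=G\times\F_p^{n-2}$ and $s'=\zeta^{\beta\wedge\det}$, where $\det$
is the determinant on the second factor. On commuting tuples $\beta\wedge\det$ is
alternating and conjugation invariant. In each variable it is a homomorphism on the
centralizer of the others. So $s'\in I_n(G')$. Restrict to the tuples which consist
of two elements of $G$ and the standard basis of $\F_p^{n-2}$. This takes $s'$ to
$s$. By base change, it takes $\chi_F$ to the character of the two-representation
got by pulling $\Lambda^{n-2}F$ back along $\oG\to\Lambda^{n-2}\overline{G'}$. Hence
$s'\notin R_n(G')$.
\end{proof}

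Next we show that in Theorem~\ref{Thm:Order} no bound of size $|G|^{1/2-\epsilon}$
is possible.

\begin{thm}\label{Thm:Large}
For all large $r$ there are a three-cocycle $\omega$ on $G=\F_p^r$ and a modular
invariant representation of $D^\omega(G)$, containing the trivial representation
once, whose order in $I^\omega_2(G)/R^\omega_2(G)$ is at least
$p^{r/2-O(\sqrt r)}$.
\end{thm}

\begin{proof}
Let $d$ be the least positive integer with $(d-1)(d-2)\ge6r$. For an alternating
trilinear form $t$ on $G$, let $N_x$ be the radical of $t(x,-,-)$. We first choose
$t$ so that it vanishes on no subspace of dimension $d$, and so that $\dim N_x<d$
for all $x\ne0$.

To do this, take $t$ uniformly at random. An $m$--dimensional space has at most
$2p^{e(m-e)}$ subspaces of dimension $e$. So the first condition fails with
probability at most $2p^{d(r-d)-\binom d3}\le2p^{-d^2}$. For $0\ne x\in N$ with
$\dim N=d$, the inclusion $N\subset N_x$ imposes $(d-1)(r-d)+\binom{d-1}2$
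independent linear conditions on $t$. There are at most $2p^{r+(d-1)(r-d)}$ such
pairs $(x,N)$. So the second condition fails with probability at most $2p^{-2r}$,
and a suitable $t$ exists.

Put $\omega=\zeta^t$. At the object $x$, the cocycle $\tau\omega$ is
$(h,g)\mapsto\zeta^{3t(x,h,g)}$. Hence the irreducible modules supported at $x$ have
dimension $p^{(r-\dim N_x)/2}$, and $N_x$ acts on each of them through a linear
character. The sections are the functions supported on the pairs $(x,g)$ with
$g\in N_x$.

Let $W\subset G$ be a subspace of codimension $k=\lceil(r+d)/2\rceil$. Put
$s(x,g)=p^k$ if $x$ and $g$ are linearly dependent vectors in $W$, and $s(x,g)=0$
otherwise. This is a section. It is $SL_2(\Z)$--invariant, because $\omega$ is
identically $1$ on any subgroup with two generators.

The function $s(0,-)$ is the permutation character of $G/W$, which contains the
trivial character once. For $0\ne x\in W$, the multiplicity in $s$ of an irreducible
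supported at $x$ is either zero or
\[
 p^{k-r+1+(r-\dim N_x)/2},
\]
and this is an integer by the choice of $k$. So $s$ is the character of a
representation.

If $(H,\psi)$ is a subgroup pair, then $\tau^3\omega=\zeta^{\pm6t}$ is trivial on
$H$, so $\dim H<d$. Its character at $(0,0)$ is $[G:H]$, a multiple of $p^{r-d+1}$.
Since $s(0,0)=p^k$, Lemma~\ref{Lem:Subgroups} shows that the order of $s$ is at least
$p^{r-d+1-k}\ge p^{(r-3d)/2}$.
\end{proof}

Finally, on surfaces of higher genus the module categories fall short of the
mapping class group invariants even over $\C$.

\begin{prop}
For each closed oriented surface $M$ of genus $g\ge2$ there is a finite group for
which, with $\omega=1$, the characters of subgroup pairs do not span the mapping
class group invariants in $V(M)$.
\end{prop}

\begin{proof}
Let $G=\F_{13}^{2g-2}\rtimes\Z/3$, with the generator acting as the scalar $3$. It
acts on the exterior square as $9\ne1$, so $H^2(G,\mu)=0$. The character of a
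subgroup pair is therefore constant on the surjections $\pi\to G$: it is $1$ if
$H=G$ and $0$ otherwise. It remains to find two surjections which are not related by
$\Aut(\pi)$ and conjugation.

Fix a surjection $\epsilon\colon\pi\to\Z/3$. Through it $\pi$ acts on
$\mathcal O=\Z[e^{2\pi i/3}]$ and on the quotient $\F_{13}$. Up to conjugation by
$\F_{13}^{2g-2}$, the surjections lifting $\epsilon$ are the ordered bases of
$H^1(\pi,\F_{13})$, a space of dimension $2g-2$. We have $H^0(\pi,\F_{13})=0$ and
$H^2(\pi,\mathcal O)=\Z/3$. So this space is the reduction of the free
$\mathcal O$--module $H^1(\pi,\mathcal O)/\text{torsion}$.

An automorphism of $\pi$ fixing $\epsilon$ therefore acts with determinant a unit of
$\mathcal O$, that is, a sixth root of unity. Conjugation scales a basis by a cube
root of unity. Since $\F_{13}^\times$ has order twelve, there are at least two
orbits.
\end{proof}

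\begin{thebibliography}{99}
\bibitem{AFW} M.~Aschenbrenner, S.~Friedl and H.~Wilton,
 3-manifold groups, European Mathematical Society, 2015.
\bibitem{Bartlett} B.~Bartlett,
 \textit{The geometry of unitary 2-representations of finite groups and their
 2-characters}, \texttt{arXiv:0807.1329}.
\bibitem{BFN} D.~Ben-Zvi, J.~Francis and D.~Nadler,
 \textit{Integral transforms and Drinfeld centers in derived algebraic geometry},
 J.\ Amer.\ Math.\ Soc.\ \textbf{23} (2010).
\bibitem{BoD} T.~Booker and A.~Davydov,
 \textit{Commutative algebras in Fibonacci categories},
 J.\ Algebra \textbf{355} (2012).
\bibitem{BD} A.~Bullivant and C.~Delcamp,
 \textit{Crossing with the circle in Dijkgraaf--Witten theory and applications to
 topological phases of matter}, \texttt{arXiv:2103.12717}.
\bibitem{CCRY} S.~Carmeli, B.~Cnossen, M.~Ramzi and L.~Yanovski,
 \textit{Characters and transfer maps via categorified traces},
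 \texttt{arXiv:2210.17364}.
\bibitem{DS} A.~Davydov and D.~Simmons,
 \textit{On Lagrangian algebras in group-theoretical braided fusion categories},
 \texttt{arXiv:1603.04650}.
\bibitem{FHLT} D.~Freed, M.~Hopkins, J.~Lurie and C.~Teleman,
 \textit{Topological quantum field theories from compact Lie groups},
 \texttt{arXiv:0905.0731}.
\bibitem{GJF} D.~Gaiotto and T.~Johnson-Freyd,
 \textit{Condensations in higher categories}, \texttt{arXiv:1905.09566}.
\bibitem{GK} N.~Ganter and M.~Kapranov,
 \textit{Representation and character theory in 2-categories},
 \texttt{arXiv:math/0602510}.
\bibitem{GU} N.~Ganter and R.~Usher,
 \textit{Representation and character theory of finite categorical groups},
 \texttt{arXiv:1407.6849}.
\bibitem{Haugseng} R.~Haugseng,
 \textit{Iterated spans and classical topological field theories},
 Math.\ Z.\ \textbf{289} (2018).
\bibitem{HKR} M.~Hopkins, N.~Kuhn and D.~Ravenel,
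 \textit{Generalized group characters and complex oriented cohomology theories},
 J.\ Amer.\ Math.\ Soc.\ \textbf{13} (2000).
\bibitem{HXZ} M.~Huang, H.~Xu and Z.-H.~Zhang,
 \textit{The 2-character theory of finite 2-groups}, \texttt{arXiv:2404.01162}.
\bibitem{Lovasz} L.~Lov\'asz, \textit{Operations with structures},
 Acta Math.\ Acad.\ Sci.\ Hungar.\ \textbf{18} (1967).
\bibitem{NRS} G.~Nebe, E.~Rains and N.~Sloane,
 Self-dual codes and invariant theory, Springer, 2006.
\bibitem{Osorno} A.~Osorno, \textit{Explicit formulas for 2-characters},
 Topology Appl.\ \textbf{157} (2010).
\bibitem{Ostrik} V.~Ostrik,
 \textit{Module categories over the Drinfeld double of a finite group},
 Int.\ Math.\ Res.\ Not.\ (2003). \texttt{arXiv:math/0202130}
\bibitem{SW} W.~Sawin and M.~M.~Wood,
 \textit{Finite quotients of 3-manifold groups},
 Invent.\ Math.\ \textbf{237} (2024).
\bibitem{Skoruppa} N.-P.~Skoruppa,
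 \textit{Jacobi forms of critical weight and Weil representations},
 \texttt{arXiv:0707.0718}.
\bibitem{TV} B.~To\"en and G.~Vezzosi,
 \textit{Caract\`eres de Chern, traces \'equivariantes et g\'eom\'etrie
 alg\'ebrique d\'eriv\'ee}, Selecta Math.\ \textbf{21} (2015).
\bibitem{W} S.~Willerton,
 \textit{The twisted Drinfeld double of a finite group via gerbes and finite
 groupoids}, \texttt{arXiv:math/0503266}.
\bibitem{Xu} X.~Xu,
 \textit{Profinite rigidity in lattices of $\mathrm{PSL}(2,\C)$},
 \texttt{arXiv:2608.07350}.
\end{thebibliography}
\end{document}
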